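# The exact positivity region of the hypergeometric function ₁F₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $a,b,c>0$ for which ${}_1F_2(a;b,c;-x^2/4)\ge 0$ on $(0,\infty)$. In the range left open by Cho, Chung and Yun, nonnegativity is decided at the first critical point. The boundary of the region is a real-analytic surface lying strictly beyond their hyperbola, and we describe the positive zeros throughout this range. We also give closed-form sufficient conditions and uniform asymptotics for the boundary. For fixed $a$, the least admissible value of $b-a$ is exponentially small in $c$, whereas the previous bound was of order $1/c$.

## 1. Known and new results

For $a,b,c>0$ put
$$p=b-a,\qquad q=c-a,\qquad \delta=p+q-a-\tfrac12,$$
$$\varphi(t)=\varphi_{a,p,q}(t)={}_1F_2(a;b,c;-t),\qquad \Phi(x)=\varphi(x^2/4).$$
The independent parameters are $(a,p,q)$, so $\partial_a$ is taken with $p,q$ fixed. Zeros and signs always refer to $t>0$. We write $j_{\nu,k}$ for the $k$th positive zero of $J_\nu$.

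### Previous results

The best general criteria I know of are the following.

* **(K1)** (Cho–Yun [4]) If $\varphi\ge0$, then $p,q>0$ and $\delta\ge0$.
* **(K2)** (Cho–Yun [4]) If $\delta\ge0$ and $\min(p,q)\ge\min(a,\frac12)$, then $\varphi\ge0$. Moreover $\varphi>0$ unless $\{p,q\}=\{a,\frac12\}$.
* **(K3)** (Cho–Chung–Yun [3, Theorem 4.2]) The conclusion of (K2) holds if $p,q>0$, $\delta\ge0$ and $2pq\ge a$.

As reported in [2], a 2026 correction to [3] repairs the proof of a lemma without changing its statement.

Since $2pq-(p+q-\frac12)=\frac12(2p-1)(2q-1)$, these results settle the problem when $(2p-1)(2q-1)\ge0$. Up to the symmetry $p\leftrightarrow q$, they leave open the range
$$(p,q)\in\Omega:=\{0<p<\tfrac12<q\},\qquad 2pq<a\le p+q-\tfrac12 .$$

To my knowledge, the exact answer in this range was known only for $q=1$. That case is the Askey–Szegő problem for $\int_0^xu^{-\beta}J_\alpha(u)\,du$. It was solved by Makai [9] and Askey–Steinig [1], and Castillo–Yakubovich [2] recently proved that its boundary curve is analytic and strictly convex. For general $q$, Kadankova–Simon–Wang [7] showed that, for fixed $a$, the region is bounded by a continuous non-increasing curve. They did not identify the curve, and their upper bound for it is (K3).

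### New results

**Theorem 1.** There is a real-analytic function $A$ on $\Omega$ satisfying
$$\partial_pA>0,\qquad \partial_qA>0,\qquad 2pq<A(p,q)<p+q-\tfrac12,$$
such that the following hold for all $(p,q)\in\Omega$ and $a>0$.

1. If $a<A$, then $\varphi>0$.
2. If $a\ge A$, then $\varphi'$ has a first zero $\tau$, and $j_{c-1,1}<2\sqrt\tau<j_{c-1,2}$. If $a>A$, then $\varphi(\tau)<0$. If $a=A$, then $\varphi(\tau)=0$ and $\varphi>0$ elsewhere.
3. There are numbers $A=A_1<A_2<\cdots$, depending on $(p,q)$ and tending to $p+q-\frac12$, with the following properties. For $a=A_k$, the zeros of $\varphi$ are $2k-2$ simple zeros followed by one double zero. For $A_k<a<A_{k+1}$, there are exactly $2k$ zeros, all simple. For $a\ge p+q-\frac12$, there are infinitely many zeros, all simple.

Thus $A(p,q)$ is the unique $a>0$ for which $\varphi$ vanishes at its first critical point. Combining this with (K1)–(K3) gives a criterion for all parameters.

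**Corollary 2.** Let $a>0$ and $0<b\le c$. Then $\Phi\ge0$ on $(0,\infty)$ if and only if

* $b>a$ and $b+c\ge3a+\frac12$, and
* $\Phi$ is nonnegative at its first positive critical point, if it has one.

The second condition may be replaced by "$\Phi\ge0$ on $[j_{c-1,1},j_{c-1,2}]$". It is needed only when $b<a+\frac12<c$.

As in the classical case $q=1$, the threshold is the root of a transcendental equation. The next theorem estimates it explicitly. For $c>2a$ put
$$\lambda=\frac{c-2a}{c^{2/3}},\qquad W=\frac{\Gamma(c-a)}{\Gamma(a)}\Big(\frac2c\Big)^{c-2a},\qquad P(a,q)=\inf\{p>0:\varphi_{a,p,q}\ge0\}.$$
Let $\omega=1.8557\ldots$ be the least positive root of $\operatorname{Ai}(-2^{1/3}\omega)=0$.

**Theorem 3.** Let $c>2a>0$.

1. $\Phi>0$ whenever $\displaystyle b-a\ge\exp\Big(-\frac{(c-2a)^3}{6c^2}\Big)$.
2. If $c\ge20$ and $\lambda\ge8/5$, then $\Phi>0$ whenever $b-a\ge W$.
3. There are absolute constants $C,\lambda_0$ such that, whenever $\lambda\ge\lambda_0$,
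$$C^{-1}\lambda^{-2}\,We^{-\omega\lambda}\le P(a,q)\le C\lambda^{2}\,We^{-\omega\lambda}.$$

For example, take $a=1$ and $c=100$. Then (K3) requires $b-1\ge1/198$, while part 2 shows that $b-1\ge3\cdot10^{-13}$ suffices.

For fixed $a$, part 3 and Stirling's formula give
$$\log P(a,q)=-(1-\log2)\,c-\omega c^{1/3}+O(\log c)\qquad(c\to\infty).$$
Since $c<2q$ when $a<q$, part 1 and Theorem 1 give
$$q-\big(24q^2\log(1/p)\big)^{1/3}\le A(p,q)<q .$$
So $A(p,q)\sim q$ as $q\to\infty$ for every fixed $p<\frac12$, compared with the previous lower bound $2pq$.

The proof of Theorem 1 rests on the classical quadratic identity for third-order linear differential equations, associated with Mammana and Greguš (see [6]). For the ${}_1F_2$ equation, the weight in that identity is linear in $t$. This forces a multiple zero of $\varphi$ to be its last zero, and a connectedness argument then locates it. Section 6 uses Theorem 1 to answer questions raised in [3] and [7].

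## 2. Integral identities

Let $a,p,q>0$ and define
$$f_a(t)=\frac{\Gamma(a)}{\Gamma(b)\Gamma(c)}\,t^a\varphi(t),\qquad g(s)=\frac{s^{a-1}}{\Gamma(c)}\,{}_0F_1(;c;-s)=s^{(a-q-1)/2}J_{c-1}(2\sqrt s).$$
Termwise integration gives the standard formulas
$$f_a(t)=\frac{t^{1-p}}{\Gamma(p)}\int_0^t(t-s)^{p-1}g(s)\,ds,\tag{1}$$
$$\varphi_{a,p+\varepsilon,q}(t)=\frac1{B(b,\varepsilon)}\int_0^1\varphi_{a,p,q}(ts)\,s^{b-1}(1-s)^{\varepsilon-1}ds\qquad(\varepsilon>0).\tag{2}$$
For $0<p<1$, formula (1) has the Marchaud-type inverse
$${}_0F_1(;c;-t)=\varphi(t)+\frac{p\,\Gamma(a)}{\Gamma(b)\Gamma(1-p)}\int_0^1\frac{\varphi(t)-\varphi(ts)}{(1-s)^{1+p}}\,s^{b-1}ds.\tag{3}$$
This also follows termwise, from
$$\int_0^1\frac{(1-s^n)s^{b-1}}{(1-s)^{1+p}}\,ds=\frac{\Gamma(b)\Gamma(1-p)}{p\,\Gamma(a)}\Big(\frac{(b)_n}{(a)_n}-1\Big).$$

We use Weber's integral [10, 10.22.43], which converges absolutely in the stated strip:
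$$\int_0^\infty s^{-z}g(s)\,ds=\frac{\Gamma(a-z)}{\Gamma(q+z)},\qquad \frac{a-q}2+\frac14<\operatorname{Re}z<a.\tag{4}$$
We also use the standard asymptotic formula [10, §16.11]: as $t\to\infty$,
$$f_a(t)=\frac{\Gamma(a)}{\Gamma(p)\Gamma(q)}+o(1)+\frac{t^{-\delta/2}}{\sqrt\pi}\Big[\cos\Big(2\sqrt t-\pi a-\frac{\pi\delta}2\Big)+o(1)\Big].\tag{5}$$

From here to the end of Section 4, assume $(p,q)\in\Omega$.

**Lemma 4.** If $\delta>0$, then $f_a$ has a positive limit at infinity. If $\delta\le0$, then $\varphi$ changes sign infinitely often.

*Proof.* Only the case $\delta=0$, which is noted without details in [7], is not immediate from (5). In that case $a+\frac12=p+q$, and both $a$ and $\frac12$ lie strictly between $p$ and $q$. Strict log-convexity of $\Gamma$ gives $\Gamma(a)\Gamma(\frac12)<\Gamma(p)\Gamma(q)$. So the amplitude of the cosine in (5) exceeds the constant term. ∎

The next lemma uses the Mellin transform, following the viewpoint of [7].

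**Lemma 5.** If $\delta\ge0$ and $0<\varepsilon<a$, then, with $p,q$ fixed,
$$f_{a-\varepsilon}(t)=\frac1{\Gamma(\varepsilon)}\int_0^1f_a(t/s)\,s^{a-\varepsilon-1}(1-s)^{\varepsilon-1}ds.\tag{6}$$

*Proof.* The strip in (4) is nonempty because $q>\frac12$. By (1), (4) and Fubini's theorem,
$$\int_0^\infty t^{-z-1}f_a(t)\,dt=\frac{\Gamma(z)\Gamma(a-z)}{\Gamma(p+z)\Gamma(q+z)}$$
when $\operatorname{Re}z$ is slightly less than $a$. The function $f_a$ is bounded by (5), and it is $O(t^a)$ at $0$. So the formula extends analytically to $0<\operatorname{Re}z<a$.

For $0<\operatorname{Re}z<a-\varepsilon$, the operator on the right of (6) multiplies this transform by $\Gamma(a-\varepsilon-z)/\Gamma(a-z)$. The two sides of (6) are therefore continuous functions with the same absolutely convergent Mellin transform, so they are equal. ∎

## 3. A multiple zero is the last zero

Let $\theta=t\,d/dt$. The function $\varphi$ satisfies
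$$\theta(\theta+b-1)(\theta+c-1)\varphi+t(\theta+a)\varphi=0.\tag{7}$$
Since the equation has order three, no positive zero of $\varphi$ has multiplicity greater than two. Put
$$r_1=\frac{b+c-2}3,\qquad r_2=r_1+1-b,\qquad r_3=r_1+1-c,$$
$$\sigma=r_2r_3-r_1^2,\qquad \rho=r_1r_2r_3 .$$
Then $r_1+r_2+r_3=0$ and $a-r_1=\frac12-\frac\delta3$. Hence $y=t^{r_1}\varphi$ satisfies
$$\theta^3y+(\sigma+t)\,\theta y+\Big(\frac t2-\frac{\delta t}3-\rho\Big)y=0 .$$
Define
$$E=2y\,\theta^2y-(\theta y)^2+(\sigma+t)y^2 .$$
Differentiating gives $\theta E=2y\,[\theta^3y+(\sigma+t)\theta y]+ty^2$, and therefore
$$\theta E=2\Big(\rho+\frac{\delta t}3\Big)y^2.\tag{8}$$
Directly from the definition,
$$E=t^{2r_1}\big(r_2r_3+O(t)\big)\quad(t\to0),\qquad E=-(\theta y)^2\ \text{ at every zero of }\varphi.\tag{9}$$

**Lemma 6.** Let $p<a<p+q-\frac12$. Then $E$ has exactly one zero $t_E$, and it is negative before $t_E$ and positive after it. All zeros of $\varphi$ lie in $(0,t_E]$, and a multiple zero must equal $t_E$.

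*Proof.* Here $\delta>0$, and
$$3r_2=\delta+3(\tfrac12-p)>0,\qquad 3r_3=(1-2q)+(p-a)<0 .$$
So $E<0$ near $0$, by (9).

The function $\rho+\delta t/3$ is increasing and eventually positive, and the zeros of $y$ are isolated. By (8), there is $t_*\ge0$ such that $E$ strictly decreases on $(0,t_*)$ and strictly increases on $(t_*,\infty)$. By Lemma 4, $ty^2$ is asymptotic to a positive multiple of $t^{2\delta/3}$, so $E\to+\infty$. This proves the assertion about $E$. The assertions about $\varphi$ follow from (9). ∎

**Lemma 7.** If $\delta\le0$, all zeros of $\varphi$ are simple.

*Proof.* Write (7) as $(\theta^3+e_2\theta^2+e_1\theta+e_0)\varphi=0$, where
$$e_2=b+c-2,\qquad e_1=(b-1)(c-1)+t,\qquad e_0=at .$$
The adjoint equation is
$$\theta(\theta-b+1)(\theta-c+1)\psi+t(\theta+1-a)\psi=0.\tag{10}$$
For every solution $\psi$ of (10), differentiation shows that
$$Q=\psi\,\theta^2\varphi+(e_2\psi-\theta\psi)\,\theta\varphi+(\theta^2\psi-e_2\theta\psi+e_1\psi)\,\varphi$$
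is constant.

Suppose (10) has a solution $\psi=t^\mu H(t)$, where $H$ is entire and positive on $(0,\infty)$, and $\mu\notin\{0,-1,-2,\dots\}$. Then the constant $Q$ is $t^\mu$ times an entire function, so $Q=0$. At a multiple zero of $\varphi$ this forces $\theta^2\varphi=0$, which is impossible. We find such a solution in all but one case.

*Case $a>\frac12$.* Substitution shows that $\psi=t^{c-1}\varphi_{q,\,a,\,1-p}$ solves (10), and $c-1>0$. The triple $(q,a,1-p)$ has $\delta$-value $-\delta\ge0$, and its last two entries exceed $\frac12$. So $\psi>0$ by (K2).

*Case $a\le\frac12$ and $(a,\delta)\ne(\frac12,0)$.* From $\delta\le0$ we get $a>p$ and $1-q\ge p$. The function $\psi=t^{b-1}\varphi_{p,\,a,\,1-q}$ solves (10), and $-1<b-1<0$. The triple $(p,a,1-q)$ has $\delta$-value $-\delta\ge0$, so (K2) applies. Its exceptional case would require $a=\frac12$ and $1-q=p$, which we have excluded. So $\psi>0$.

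*Case $a=\frac12$ and $\delta=0$.* Here $r_1=\rho=0$. By (8) and (9), $E$ is the constant $r_2r_3=(\frac12-p)(\frac12-q)<0$. By (9), every zero is simple. ∎

**Proposition 8.** Let $(p,q)\in\Omega$ and $a>0$, and let $t_0$ be a multiple zero of $\varphi$. Then $\delta>0$, and
$$\varphi>0\ \text{ on }(t_0,\infty),\qquad \varphi''(t_0)>0,\qquad \partial_a\varphi(t_0)<0 .$$

*Proof.* Lemma 7 gives $\delta>0$, and then (K2) gives $a>p$. By Lemma 6, $t_0$ is the last zero. By Lemma 4, $\varphi>0$ beyond it. Since the zero is exactly double, $\varphi''(t_0)>0$.

Now put $t=t_0$ in (6), divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Fatou's lemma gives
$$-\partial_af_a(t_0)\ge\int_0^1f_a(t_0/s)\,\frac{s^{a-1}}{1-s}\,ds>0 .$$
Since $\varphi(t_0)=0$, the derivative $\partial_a\varphi(t_0)$ has the same sign as $\partial_af_a(t_0)$. ∎

## 4. Proof of Theorem 1

**Step 1: the threshold.** Define
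$$A(p,q)=\sup\{a>0:\varphi_{a,p,q}\ge0\}.$$
By (K2) and Lemma 4, $p\le A\le p+q-\frac12$. By continuity, $\varphi_{A,p,q}\ge0$, so Lemma 4 gives $A<p+q-\frac12$. Applying (6) with $a=A$ shows that $\varphi>0$ for every $a<A$. This proves part 1.

**Step 2: the first critical point.** Let $U$ be the set of $(a,p,q)\in(0,\infty)\times\Omega$ for which $\varphi_{a+1,p,q}$ takes a negative value. It is open and contains $\{a\ge A\}$.

On $U$, let $\tau$ be the first zero of $\varphi_{a+1,p,q}$. This zero is simple, since otherwise Proposition 8 would give $\varphi_{a+1,p,q}\ge0$. A simple first zero remains the first zero under small changes of the parameters. So $\tau$ is real-analytic on $U$ by the implicit function theorem.

Since
$$\varphi_{a,p,q}'=-\frac a{bc}\,\varphi_{a+1,p,q},$$
the point $\tau$ is the first critical point of $\varphi$, and $\varphi$ strictly decreases on $[0,\tau]$. The function $m=\varphi(\tau)$ is real-analytic on $U$.

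Suppose $m=0$. Then $\tau$ is a multiple zero, so by Proposition 8, $\varphi>0$ everywhere except at $\tau$. Hence $a\le A$, and Step 1 excludes $a<A$. Thus
$$m=0\ \Longrightarrow\ a=A(p,q).\tag{11}$$

**Step 3: the sign of $m$.** The sets $\{a>A\}$ and $\{a\ge A\}$ are path-connected. Indeed, increasing $a$ joins any of their points to the convex set $\{(p,q)\in\Omega,\ a\ge p+q\}$. By (11), $m$ has constant sign on $\{a>A\}$.

We compute this sign at $(a,p,q)=(\frac54,\frac14,1)$. There
$$\Phi(x)=\frac52\,x^{-5/2}\int_0^xu^{3/2}\,\frac{\sin u}u\,du,\qquad x\Phi'(x)=\frac52\Big(\frac{\sin x}x-\Phi(x)\Big).$$
Thus $\Phi(x)$ is a weighted average of $\sin u/u$ over $(0,x)$. Since $\sin u/u$ decreases on $(0,\pi]$, we have $\Phi'<0$ on $(0,\pi]$. Also $\int_0^{2\pi}\sqrt u\,\sin u\,du<0$, so $\Phi(2\pi)<0$ and $\Phi'(2\pi)>0$.

Hence $\xi=2\sqrt\tau$ lies in $(\pi,2\pi)$, and $m=\sin\xi/\xi<0$ at this point. It follows that $m<0$ whenever $a>A$.

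At $a=A$ we have $m\ge0$ by Step 1, so $m=0$ by continuity. By Step 2, $\varphi_{A,p,q}$ vanishes at $\tau$ and is positive elsewhere. Since it has a zero, $A>p$ by (K2), and indeed $A>2pq$ by (K3). This is the only use of (K3) in the proof.

**Step 4: the location of $\tau$.** Let $a\ge A$. Then $\varphi(\tau)\le0$, and $\varphi(\tau)<\varphi(\tau s)$ for $0<s<1$. So (3) gives $J_{c-1}(2\sqrt\tau)<0$.

In particular, $2\sqrt\tau>j_{c-1,1}$. Also, the continuous function $j_{c-1,2}-2\sqrt\tau$ never vanishes on the connected set $\{a\ge A\}$. It is positive at $(\frac54,\frac14,1)$, where
$$2\sqrt\tau<2\pi=j_{1/2,2}<j_{5/4,2}.$$
So it is positive throughout. This completes part 2.

**Step 5: regularity and monotonicity.** The graph of $A$ is exactly the zero set of $m$. Since $\varphi'(\tau)=0$, the partial derivatives of $m$ are the parameter derivatives of $\varphi$, evaluated at $\tau$.

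On the graph, $\partial_am<0$ by Proposition 8. Dividing (2) at $t=\tau$ by $\varepsilon$ and using Fatou's lemma gives
$$\partial_pm\ge\int_0^1\varphi(\tau s)\,\frac{s^{b-1}}{1-s}\,ds>0 .$$
Exchanging the roles of $b$ and $c$ gives $\partial_qm>0$. By the implicit function theorem, $A$ is real-analytic and $\partial_pA,\partial_qA>0$.

**Step 6: counting zeros.** Lemmas 4 and 7 cover $a\ge p+q-\frac12$. Fix $(p,q)$, and for $a\in I=(p,\,p+q-\frac12)$ let $N(a)$ be the number of zeros of $\varphi$, counted with multiplicity.

Let $a_0\in I$. By Lemma 6, we can choose $T$ with $E(T)>0$ at $a=a_0$. This inequality persists for $a$ near $a_0$, so for those $a$ all zeros lie in $(0,T)$. Since $\varphi(0)=1$, they also stay away from $0$. Thus $N$ is finite, and as $a\to a_0$ all zeros approach zeros of $\varphi_{a_0,p,q}$. By Lemma 6 there are two possibilities.

* All zeros at $a_0$ are simple. Then they remain simple, and $N$ is constant near $a_0$.
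* The last zero $t_0$ is double and the others are simple. By Proposition 8, on a small interval around $t_0$ and for $a$ near $a_0$, the function $\varphi$ is strictly convex and positive at the endpoints. Its minimum on that interval has negative $a$-derivative at $a_0$. So the interval contains no zero for $a$ slightly below $a_0$, and two simple zeros for $a$ slightly above $a_0$.

Hence the values of $a$ with a double zero have no accumulation point in $I$, and the least of them is $A$. The function $N$ vanishes below $A$, is right-continuous, jumps by $2$ at each such value, and is constant between them.

Finally, $N(a)\to\infty$ as $a\uparrow p+q-\frac12$, because the limit function changes sign infinitely often. So these values form an infinite sequence increasing to $p+q-\frac12$. This proves part 3. ∎

## 5. Proof of Theorem 3

Put
$$d=c-2a=q-a,\quad \kappa=\frac{d-1}2,\quad \eta=c^{-2/3},\quad \nu=c-1,\quad j=j_{\nu,1},\quad t_1=\frac{j^2}4 .$$
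Then $\lambda=\eta d$, $\lambda^3\le d\le c$, and $g(s)=s^{-\kappa-1}J_\nu(2\sqrt s)$. By (1), $\varphi(t)$ has the sign of
$$R(t)=\int_0^t(t-s)^{p-1}g(s)\,ds .$$
If $p\ge\frac12$, then $\delta>0$ and (K2) gives $\varphi>0$. So we need only consider $p\le\frac12$.

Since $\Gamma'(x)/\Gamma(x)<\log x$,
$$\log W<\int_{-d/2}^{d/2}\log\Big(1+\frac{2u}c\Big)du=\int_0^{d/2}\log\Big(1-\frac{4u^2}{c^2}\Big)du\le-\frac{\lambda^3}6.\tag{12}$$

We use two published bounds, valid for $\nu>0$. Landau [8] proved that $|J_\nu(x)|\le0.7858\,x^{-1/3}$ for $x>0$. Qu and Wong [11] proved that
$$0<j_{\nu,1}-\nu-\omega\nu^{1/3}=O(\nu^{-1/3}).\tag{13}$$

### Preliminary estimates

Assume $c\ge20$ and $\lambda\ge8/5$. Then $\eta<0.14$ and $\kappa>5$. By (13),
$$j>c-1+1.85\,(c-1)^{1/3}>c+1.4\,c^{1/3}>ce^{\eta}.\tag{14}$$
Put $M=0.79\,c^{-1/3}$ and $G=\int_0^{t_1}g(s)\,ds>0$. Landau's bound and (4) at $z=0$ give
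$$|g(s)|\le Ms^{-\kappa-1}\quad(s\ge t_1),\qquad \Big|G-\frac{\Gamma(a)}{\Gamma(q)}\Big|\le\frac{M\,t_1^{-\kappa}}\kappa.\tag{15}$$

The function $Z(s)={}_0F_1(;c;-s)/\Gamma(c)$ satisfies $sZ''+cZ'+Z=0$, with $Z(t_1)=0$ and $Z'(t_1)<0$. Multiplying the equation by $s^a$ and integrating by parts gives
$$\int_0^{t_1}s\,g(s)\,ds=a(q-1)G-t_1^{a+1}Z'(t_1)\ge a(q-1)G.\tag{16}$$

**Lemma 9.** Let $c\ge20$ and $\lambda\ge8/5$, and let $h\ge1$ satisfy $ce^{h\eta}\le j$. Then $\varphi>0$ provided that
$$0.62\,(\lambda^2+2h+1)\,e^{-h(\lambda-\eta)}\,W\le p\le\tfrac12 .$$

*Proof.* Clearly $R>0$ on $(0,t_1]$, so let $t>t_1$. Put
$$T=\tfrac14c^2e^{2h\eta}\le t_1,\qquad D=\eta(\lambda^2+2h+1).$$
Then
$$(\kappa-1)D=\tfrac12(\lambda-3\eta)(\lambda^2+2h+1)\ge3.\tag{17}$$
Since $4a/c^2\le2/c\le\eta$, we also have
$$\frac{a(q-1)}T=\Big(1-\lambda^2\eta-\frac{4a}{c^2}\Big)e^{-2h\eta}\ge1-D .$$
The function $s\mapsto(t-s)^{p-1}$ is increasing and convex on $(-\infty,t)$. Jensen's inequality and (16) therefore give
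$$\int_0^{t_1}(t-s)^{p-1}g(s)\,ds\ge G\,(t-T+TD)^{p-1}.$$
Writing $t=Tv$ and using (15), we obtain
$$(t-T+TD)^{1-p}R(t)\ge\frac{\Gamma(a)}{\Gamma(q)}-MT^{-\kappa}\Big(\frac1\kappa+S\Big),\tag{18}$$
where
$$S=\int_1^v\Big(\frac{v-1+D}{v-u}\Big)^{1-p}u^{-\kappa-1}du .$$

Let $w(u)=1+(u-1)/D\ge1$. By subadditivity of $x^{1-p}$,
$$\Big(\frac{v-1+D}{v-u}\Big)^{1-p}=\Big(1+\frac{Dw(u)}{v-u}\Big)^{1-p}\le1+w(u)\Big(\frac D{v-u}\Big)^{1-p}.$$
The term $1$ contributes at most $1/\kappa$ to $S$. We split the contribution of the other term in two.

* By (17) and Bernoulli's inequality, $w(u)u^{-\kappa-1}\le1$. So the range $v-u<D$ contributes at most $D/p$.
* The range $v-u\ge D$ contributes at most $\int_1^\infty w(u)u^{-\kappa-1}du=\frac1\kappa+\frac1{D\kappa(\kappa-1)}$.

Using (17) and $p\le\frac12$, we get
$$\frac1\kappa+S\le\frac3\kappa+\frac1{D\kappa(\kappa-1)}+\frac Dp\le D\Big(\frac{10}9+\frac1p\Big)\le\frac{14D}{9p}.$$
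Finally,
$$T^\kappa\,\frac{\Gamma(a)}{\Gamma(q)}=\frac{2e^{h(\lambda-\eta)}}{cW},\qquad \frac{14MD}{9p}<\frac{1.24\,(\lambda^2+2h+1)}{cp}.$$
By the hypothesis on $p$, the right side of (18) is positive. ∎

### Part 2

By (14) we may take $h=1$ in Lemma 9. The function $0.62(\lambda^2+3)e^{0.14-\lambda}$ is decreasing, and it is less than $0.81$ at $\lambda=8/5$. So $p\ge W$ suffices.

### Part 1

Suppose $e^{-\lambda^3/6}\le p\le\frac12$. Then $\lambda^3\ge6\log2>(8/5)^3$. If $c\ge20$, apply (12) and part 2.

If $c<20$, put $v=d/c\in(0,1)$. Then
$$\log\frac{2q}a=\log\frac{2(1+v)}{1-v}\ge\log2+2v+\frac23v^3>\frac{10}3v^3>\frac{cv^3}6=\frac{\lambda^3}6\ge\log\frac1p .$$
So $2pq>a$. Also $\delta=d+p-\frac12>0$, because $d\ge\lambda^3>4$. Now (K3) gives $\varphi>0$.

### Part 3

All implied constants below are absolute. We take $\lambda_0$ large, which also makes $c\ge\lambda^3$ large.

*Upper bound.* Define $h$ by $ce^{h\eta}=j$. By (13), $h=\omega+O(c^{-1/3})$. Since $\lambda\le c^{1/3}$,
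$$(j/c)^{d-1}=e^{h(\lambda-\eta)}\asymp e^{\omega\lambda}.\tag{19}$$
As $W\le1$, the left endpoint of the range of $p$ in Lemma 9 is below $\frac12$ for large $\lambda$. The lemma gives $P\le C\lambda^2We^{-\omega\lambda}$.

*Lower bound.* As $\nu\to\infty$,
$$\nu^{2/3}J_\nu'(\nu+z\nu^{1/3})\to-2^{2/3}\operatorname{Ai}'(-2^{1/3}z)$$
uniformly for bounded $z$ [10, §§10.19(iii), 10.20]. The limit is negative at $z=\omega$.

Put $\ell=c^{1/3}/\lambda$. For $\lambda\ge\lambda_0$, it follows that $-J_\nu'\gtrsim c^{-2/3}$ on $[j,j+2\ell]$. Hence $J_\nu\le0$ on that interval, and $-J_\nu\gtrsim c^{-1/3}/\lambda$ on $[j+\ell,j+2\ell]$.

Take $t=(j+2\ell)^2/4$ and $\Delta=t-(j+\ell)^2/4$. Then $t\asymp c^2$ and $\Delta\asymp c^{4/3}/\lambda$. For $p\le\frac12$ and some absolute $c_0>0$,
$$R(t)\le G\,\Delta^{p-1}-c_0\,\frac{c^{-1/3}}\lambda\,t^{-\kappa-1}\,\frac{\Delta^p}p .$$
Suppose $\varphi\ge0$. Then $R(t)\ge0$. Using (19) and $d\ell/c=1$, we obtain
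$$pG\gtrsim\frac{t^{-\kappa}}{c\lambda^2}\asymp\lambda^{-2}(2/c)^de^{-\omega\lambda}.$$
On the other hand, (15) and $W\le1$ give
$$G\le(2/c)^d\big(W^{-1}+O(1/\lambda)\big)\lesssim(2/c)^d\,W^{-1}.$$
Therefore $p\gtrsim\lambda^{-2}We^{-\omega\lambda}$, as required. ∎

## 6. Two consequences

### Gasper's integrals

For $\alpha,\gamma>-1$ and $\beta<\alpha+1$, Gasper [5] studied the inequality
$$\int_0^x(x^2-u^2)^\gamma u^{-\beta}J_\alpha(u)\,du\ge0\qquad(x>0).\tag{20}$$
Put
$$\beta_-=\max\big(-\alpha-1,\,-\gamma-\tfrac12\big),\qquad \beta_+=-\frac{2\gamma+1}{2\gamma+3}(\alpha+1).$$
By [3, Theorem 6.1], (20) fails for $\beta<\beta_-$ and holds for $\beta\ge\max(\beta_-,\beta_+)$. A gap $\beta_-<\beta_+$ remains exactly when $(2\gamma+1)(\alpha-\gamma-\frac12)<0$. For $\gamma>-\frac12$, Remark 6.1 of [3] asks whether it can be closed by a transcendental root, as for $\gamma=0$. It can, and the same holds for $\gamma<-\frac12$.

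**Corollary 10.** Let $\alpha,\gamma>-1$ and $(2\gamma+1)(\alpha-\gamma-\frac12)<0$. There is exactly one $\beta=\beta_\gamma(\alpha)\in(\beta_-,\beta_+)$ for which the integral in (20), divided by $x^{\alpha-\beta+2\gamma+1}$, vanishes at its first positive critical point. Inequality (20) holds if and only if $\beta\ge\beta_\gamma(\alpha)$. The root is real-analytic in $(\alpha,\gamma)$.

*Proof.* By termwise integration, the quotient is a positive constant times $\Phi$, with
$$a=\frac{\alpha-\beta+1}2,\qquad\{p,q\}=\Big\{\frac{\alpha+\beta+1}2,\ \gamma+1\Big\},\qquad\delta=\beta+\gamma+\frac12 .$$
The difference $a-2pq$ has the sign of $\beta_+-\beta$.

For $\beta_-<\beta\le\beta_+$ we therefore have $p,q>0$ and $2pq\le a<p+q-\frac12$. So $(p,q)\in\Omega$ after ordering. By Theorem 1, $a-A(p,q)$ has negative $\beta$-derivative on this interval and is negative at $\beta_+$.

At $\beta=\beta_-$, either $\min(p,q)=0$, or $\delta=0$ and $(p,q)\in\Omega$. By (K1) or Lemma 4, $\Phi$ then takes a negative value. Hence $a>A$ for $\beta$ slightly above $\beta_-$. So $a-A(p,q)$ has exactly one root, and it is simple. The assertions now follow from Theorem 1 and the implicit function theorem. ∎

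For $\gamma=0$, the double zero $\xi$ at the threshold is a zero of $J_\alpha$. It satisfies $j_{\alpha,1}<\xi<j_{a,2}<j_{\alpha+1,2}<j_{\alpha,3}$, so $\xi=j_{\alpha,2}$. This recovers the theorem of Makai and Askey–Steinig.

### Moments of Gamma type

Kadankova, Simon and Wang [7] showed that certain distributions with moments of Gamma type exist exactly when an associated ${}_1F_2$ is nonnegative. Corollary 2 therefore decides their existence problem.

The unknown part of their boundary curve is a translate of $q\mapsto P(a,q)$ for $q>\max(a,\frac12)$. They left open whether it is strictly decreasing. By (K1), (K3) and continuity, $0<P\le a/(2q)<\frac12$. Theorem 1 then gives $A(P(a,q),q)=a$. Hence $P$ is real-analytic and
$$\partial_qP=-\partial_qA/\partial_pA<0 .$$
Their stronger conjecture, that this curve is convex, is not settled here.
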